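\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{convention}[lem]{Convention}
\newtheorem{remark}[lem]{Remark}

\newenvironment{mat}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\wt}{\widetilde}
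\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Pro-$p$ Iwahori invariants for the metaplectic cover]{Pro-$p$ Iwahori invariants for the metaplectic cover of $\GL_2(\bQ_p)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $p$, Witthaus proved that taking pro-$p$ Iwahori invariants matches the smooth irreducible genuine mod-$p$ representations of the metaplectic cover of $\GL_2(\bQ_p)$ with the simple modules of the pro-$p$ Iwahori Hecke algebra. We give a short, self-contained proof that classifies neither side. By linear algebra, we show that a Hecke submodule of the invariants of a smooth representation is the full space of invariants of the subrepresentation it generates. The bijection follows formally, and so does an equivalence of categories. The argument works over any field of characteristic $p$ and for any finite central cover of degree prime to $p$. For the trivial cover it reproves a theorem of Ollivier.
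\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Modular forms of half-integral weight, which Shimura \cite{Shimura} related to forms of integral weight, give rise to automorphic representations of a double cover of $\GL_2$. At a prime $p$, this \emph{metaplectic cover} is a central extension
\[
1\to \mu_2\to \wt{G}\to G=\GL_2(\bQ_p)\to 1,
\]
and the representations of interest are the \emph{genuine} ones, on which $\mu_2=\{\pm1\}$ acts by its non-trivial character. For odd $p$ one can study them with coefficients of characteristic $p$, with a view to a mod-$p$ Shimura correspondence or to Galois representations \cite{Witthaus_montreal}. The first task is then to understand the irreducible objects.\\

For the group $G$ itself, the smooth irreducible $\overline{\bF}_p$-representations with a central character were determined by Barthel--Livn\'e \cite{BL} and Breuil \cite{Breuil}, and Berger \cite{Berger} removed the hypothesis on the center. Vign\'eras \cite{Vigneras} matched them with simple Hecke modules by taking invariants under the pro-$p$ Iwahori subgroup $I_1$. Ollivier \cite{Ollivier} showed that this functor is an equivalence on the representations generated by their $I_1$-invariants, with the scalar matrix $p$ acting trivially. Grosse-Kl\"onne \cite{GK} gave an elementary proof that representations of $G$ or $\SL_2(\bQ_p)$ generated by their invariants are equivalent to certain coefficient systems on the Bruhat--Tits tree. For the passage from coefficient systems to Hecke modules, see Kohlhaase \cite{Kohlhaase}.\\

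On the metaplectic side, Peskin \cite{Peskin} studied the cover of $\SL_2$, and Witthaus \cite{Witthaus} proved the analogue for $\wt{G}$ of the bijection of Vign\'eras. His proof begins by listing the simple Hecke modules. It then treats principal and supersingular modules separately, the latter by weight cycling and a computation in the cohomology of $I_1$. Finally, it shows that irreducible representations are admissible, using spherical Hecke algebras and Berger's method. The purpose of this note is to prove the same theorem without any of these steps.

\subsection{Results} Let $p$ be odd, let $k$ be a field of characteristic $p$, for instance $\overline{\bF}_p$, and let $\iota\colon\mu_2\to k^\times$ be the non-trivial character. The preimage of $I_1$ in $\wt{G}$ is canonically $\wt{I}_1=I_1\times\mu_2$. Put
\[
\cC=\cInd^{\wt{G}}_{\wt{I}_1}(\iota)\quad\text{and}\quad \cH=\End_{\wt{G}}(\cC).
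\]
The functors $\cT(M)=M\otimes_{\cH}\cC$ and $\cI(\pi)=\pi^{I_1}$ form an adjoint pair between right $\cH$-modules and smooth genuine $k$-representations of $\wt{G}$. For algebraically closed $k$, the following is the main theorem of \cite{Witthaus}, namely Theorem 1.1 there.

\begin{thm}\label{main}
The functors $\cT$ and $\cI$ induce mutually inverse bijections on isomorphism classes
\[
\left\{\begin{array}{c}\text{Simple right}\\ \text{$\cH$-modules}\end{array}\right\}\longleftrightarrow
\left\{\begin{array}{c}\text{Smooth irreducible genuine}\\ \text{$k$-representations of $\wt{G}$}\end{array}\right\}.
\]
\end{thm}

\noindent No admissibility, central character or finite dimensionality is assumed on either side. All the work goes into the next statement.

\begin{thm}\label{closed}
Let $\pi$ be a smooth genuine $k$-representation of $\wt{G}$ and let $M\subset\pi^{I_1}$ be an $\cH$-submodule. Then the subrepresentation generated by $M$ satisfies
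\[
\langle \wt{G}.M\rangle^{I_1}=M.
\]
\end{thm}

\noindent Applied inside $\cT(M)$, this shows that the unit $M\to\cI\cT(M)$ is surjective. Applied inside a direct sum of copies of $\cC$, it shows that the unit is injective. So we obtain a result stronger than Theorem \ref{main}.

\begin{thm}\label{equivalence}
The functors $\cT$ and $\cI$ are quasi-inverse equivalences between the category of right $\cH$-modules and the category of smooth genuine $k$-representations of $\wt{G}$ generated by their $I_1$-invariants.
\end{thm}

To prove Theorem \ref{closed}, we let $X=\begin{mat}1&1\\0&1\end{mat}-1$, let $F$ be a lift of $\begin{mat}p&0\\0&1\end{mat}$, and consider the smallest subspace $M^+\supset M$ stable under $X$ and $F$. A dimension count and an induction show that the kernel of $X$ on $M^+$ is $M$. An invariant vector of $\langle\wt{G}.M\rangle$ is moved into $M^+$ by a power of $F$, and the same induction, applied to $\pi^{I_1}$, allows us to cancel that power. The cocycle defining $\wt{G}$ never enters, so we prove all three theorems for an arbitrary central extension of $G$ by a finite group of order prime to $p$.\\

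The closest earlier argument is that of Grosse-Kl\"onne \cite{GK}, and we borrow from it. Lemma \ref{finite} is a variant of his Lemma 2.1 and uses the same dimension count. Proposition \ref{plus} (i) is the counterpart of his Theorem 3.2 on the homology of a half tree, and passing from $M^+$ to its translates corresponds to his exhaustion of the tree by half trees. The simplification comes from working with a submodule inside a given representation and cancelling $F$. This removes the coefficient systems, their homology and their comparison with Hecke modules. It also removes the group cohomology and the structure of the principal series of $\SL_2(\bF_p)$, both used in \cite{GK}.

The use of modules over the operators $X$ and $F$ is due to Colmez \cite{Colmez} and Emerton \cite{Emerton}, and it underlies the Basic Lemma of Herzig reproduced in \cite[\S 4.4.1]{Witthaus}. Spaces like $M^+$ and identities like (\ref{bruhat}) appear in the work of Pa\v{s}k\={u}nas \cite{Paskunas} and Hu \cite{Hu}. No result of these papers is used below.

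\subsection{Conventions and notations} From now on, $p$ is any prime and $k$ is any field of characteristic $p$. We write $B\subset G=\GL_2(\bQ_p)$ for the upper triangular subgroup and put $K=\GL_2(\bZ_p)$. Let $I\supset I_1\supset K_1$ be the subgroups of $K$ consisting of the matrices whose reduction modulo $p$ is upper triangular, upper triangular unipotent, and trivial, respectively. We set
\[
s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \Pi=\begin{pmatrix}0&1\\p&0\end{pmatrix},\quad u=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
The group $N$ generated by $I$ and $\Pi$ normalizes $I_1$ and contains the scalar matrix $\Pi^2=p$.

We take for granted Frobenius reciprocity, the existence of Sylow subgroups in profinite groups, the Iwasawa decomposition $G=BK$ and the Bruhat decomposition of $\GL_2(\bF_p)$. We also use that a non-zero smooth $k$-representation of a pro-$p$ group has a non-zero fixed vector.

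\section{The covering group}

Fix a central extension of locally profinite groups
\[
1\to\mu\to\wt{G}\to G\to 1
\]
with $\mu$ finite of order prime to $p$, and fix a character $\iota\colon\mu\to k^\times$. A representation of $\wt{G}$ is called \emph{genuine} if $\mu$ acts on it by $\iota$. The setting of the introduction is the case where $p$ is odd, $\mu=\mu_2$, and $\wt{G}$ is defined by the quadratic Hilbert symbol as in \cite{KP}. The preimage in $\wt{G}$ of a subgroup $J\subset G$ is written $\wt{J}$.

\begin{lem}\label{lift}
The elements $x\in\wt{I}_1$ with $x^{p^n}\to1$ as $n\to\infty$ form an open subgroup of $\wt{G}$. It is the unique closed subgroup that maps isomorphically onto $I_1$.
\end{lem}

\begin{proof}
A Sylow pro-$p$ subgroup $J$ of $\wt{I}_1$ maps onto $I_1$ and meets $\mu$ trivially. As $\mu$ is central, $\wt{I}_1=J\times\mu$. Hence $J$ is open and consists of the elements described. In particular, it contains every pro-$p$ subgroup of $\wt{I}_1$, which gives uniqueness.
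\end{proof}

\begin{convention}
We identify $I_1$ with this subgroup, so that $\wt{I}_1=I_1\times\mu$, and $u$ and $K_1$ lie in $\wt{G}$. We choose any lifts $\tilde{s},\tilde{\Pi}\in\wt{G}$ of $s,\Pi$ and put $F=\tilde{s}\tilde{\Pi}$. This is a lift of $\begin{mat}p&0\\0&1\end{mat}$.
\end{convention}

\begin{lem}\label{group} The following hold in $\wt{G}$.
\begin{enumerate}
\item[{\rm (i)}] $\wt{N}$ normalizes $I_1$, $\wt{K}$ normalizes $K_1$, and $Fu=u^pF$.
\item[{\rm (ii)}] The complement of $\wt{I}$ in $\wt{K}$ is $\bigcup_{j=0}^{p-1}u^j\tilde{s}\wt{I}$.
\item[{\rm (iii)}] $\wt{G}=\bigcup_{j,m,n\geq0}F^{-m}u^jF^n\wt{N}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds in $G$, and it lifts because the condition $x^{p^n}\to1$ is preserved by conjugation. The sets in (ii) and (iii) are stable under $\mu$, so these parts can be checked in $G$. There (ii) is the Bruhat decomposition.

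For (iii), note that $G=BK=BI\cup BsI=BN$, since $s\Pi\in B$. The group $N$ contains the scalars and the diagonal matrices with unit entries. So each coset in $G/N$ has a representative $\begin{mat}p^a&x\\0&1\end{mat}$ with $a\in\bZ$ and $x\in\bQ_p$. Multiplying on the right by an element of $\begin{mat}1&\bZ_p\\0&1\end{mat}$, we can change $x$ by any element of $p^a\bZ_p$. We may thus assume that $x=jp^{-m}$ for integers $j,m\geq0$ with $m+a\geq0$. The representative is then the image of $F^{-m}u^jF^{m+a}$.
\end{proof}

\section{The Hecke algebra}

As in the introduction, let $\cC=\cInd^{\wt{G}}_{\wt{I}_1}(\iota)$, where $\iota$ is extended trivially to $I_1$, and let $\cH=\End_{\wt{G}}(\cC)$. The representation $\cC$ is generated by the function $\varphi$ with support $\wt{I}_1$ and $\varphi(1)=1$. For a smooth genuine representation $\pi$, Frobenius reciprocity gives an isomorphism
\begin{equation}\label{frobenius}
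\Hom_{\wt{G}}(\cC,\pi)\xrightarrow{\cong}\pi^{I_1},\qquad f\mapsto f(\varphi),
\end{equation}
and $h\in\cH$ acts on $\pi^{I_1}$ by $f(\varphi)h=f(h(\varphi))$. The unit and the counit of the adjoint pair $(\cT,\cI)$ are
\begin{alignat*}{2}
\eta_M&\colon M\to\cT(M)^{I_1},&\qquad m&\mapsto m\otimes\varphi,\\
\varepsilon_\pi&\colon\cT(\pi^{I_1})\to\pi,& v\otimes g\varphi&\mapsto gv.
\end{alignat*}
Note that the image of $\eta_M$ generates $\cT(M)$. The only further property of $\cH$ that we need is the following.

\begin{lem}\label{stable}
Every $\cH$-submodule $M\subset\pi^{I_1}$ is stable under $\wt{N}$ and under the element $S=\sum_{j=0}^{p-1}u^j\tilde{s}$ of $k[\wt{K}]$.
\end{lem}

\begin{proof}
Let $a$ be $S$ or an element of $\wt{N}$. Then $a\varphi$ is fixed by $I_1$. For $a\in\wt{N}$ this is Lemma \ref{group} (i). For $a=S$ it holds because $K_1$ fixes $\tilde{s}\varphi$ and the $u^j$ represent $I_1/K_1$. By (\ref{frobenius}), we have $a\varphi=h(\varphi)$ for some $h\in\cH$. For $v=f(\varphi)\in M$ we conclude that $av=f(a\varphi)=vh\in M$.
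\end{proof}

\section{Genuine representations}

\subsection{The subspace $M^+$} Fix a smooth genuine representation $\pi$ and an $\cH$-submodule $M\subset\pi^{I_1}$. Put $X=u-1\in k[\wt{G}]$. Since $k$ has characteristic $p$, we have $X^{p^n}=u^{p^n}-1$. Hence $X$ is locally nilpotent on $\pi$, and Lemma \ref{group} (i) gives
\[
FX=X^pF.
\]
For a subspace $W\subset\pi$ we write $W[X]=\{w\in W:Xw=0\}$.

\begin{definition}
For $n\geq0$, put $M_n=k[X]F^nM$, so that $M_0=M$, and let $M^+=\sum_{n\geq0}M_n$. Define
\[
\theta\colon\pi^{\oplus p}\to\pi,\qquad \theta(w_0,\ldots,w_{p-1})=\sum_{i=0}^{p-1}X^iFw_i.
\]
\end{definition}

\noindent From $k[X]=\sum_{i=0}^{p-1}X^ik[X^p]$ and $k[X^p]F=Fk[X]$ we get
\begin{equation}\label{recursion}
M_{n+1}=\theta(M_n^{\oplus p}).
\end{equation}

\begin{lem}\label{finite} We have:
\begin{enumerate}
\item[{\rm (i)}] $M_1[X]=M$;
\item[{\rm (ii)}] if $w\in M^{\oplus p}$ and $\theta(w)=0$, then $w_0=0$.
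\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{stable}, $FM=\tilde{s}M$, so $M_1=k[X]\tilde{s}M$. For (ii) it is enough to show that $\tilde{s}M\cap XM_1=0$, because $Fw_0$ lies in this intersection.

By smoothness, finitely many vectors of $M$ lie in a finite dimensional $\wt{K}$-subrepresentation of $\pi$. Its intersection $E$ with $M$ is stable under $\wt{I}$ and $S$, by Lemma \ref{stable}. So $M$ is the directed union of such subspaces $E$, and $M_1$ is the directed union of the finite dimensional spaces $D=k[X]\tilde{s}E$. It therefore suffices to prove that $D[X]=E$ and $\tilde{s}E\cap XD=0$.

For $v\in E$, the definition of $S$ gives
\begin{equation}\label{bruhat}
v=\tilde{s}^{-1}(Sv)-\sum_{j=1}^{p-1}\tilde{s}^{-1}u^j\tilde{s}\,v.
\end{equation}
The elements $\tilde{s}^{-1}$ and $\tilde{s}^{-1}u^j\tilde{s}$, for $0<j<p$, lie in $\wt{K}$ but not in $\wt{I}$. By Lemma \ref{group} (ii), they map $E$ into $D$. Thus $v\in D$, and we have shown that $E\subset D[X]$. On the other hand, $\tilde{s}E\to D/XD$ is surjective. The kernel and the cokernel of $X\colon D\to D$ have the same dimension, so
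\[
\dim E\leq\dim D[X]=\dim D/XD\leq\dim\tilde{s}E=\dim E.
\]
Equality holds throughout. Hence $D[X]=E$, and $\tilde{s}E\to D/XD$ is injective.
\end{proof}

In particular $M_0\subset M_1$. By (\ref{recursion}), the $M_n$ form an increasing sequence, and
\begin{equation}\label{fixed}
M^+=\theta\bigl((M^+)^{\oplus p}\bigr).
\end{equation}
The next lemma carries Lemma \ref{finite} over from $M$ to $M^+$.

\begin{lem}\label{step}
Let $W\subset\pi$ be an $X$-stable subspace with $W[X]=M$. If $w\in W^{\oplus p}$ and $X\theta(w)=0$, then $w\in M^{\oplus p}$.
\end{lem}

\begin{proof}
Consider the endomorphism of $W^{\oplus p}$ given by
\[
\xi(w_0,\ldots,w_{p-1})=(Xw_{p-1},w_0,\ldots,w_{p-2}).
\]
The relation $X^pF=FX$ gives $\theta(\xi w)=X\theta(w)$. Moreover, $\xi^p$ is multiplication by $X$, so $\xi$ is locally nilpotent.

Suppose that $w$ is a counterexample. Each term of the sequence $w,\xi w,\xi^2w,\ldots$ is killed by $X\theta$, and the sequence ends in zeros. Replacing $w$ by the last term outside $M^{\oplus p}$, we may assume that $\xi w\in M^{\oplus p}$. In particular, $w_0,\ldots,w_{p-2}\in M$. Since $\theta(\xi w)=0$, Lemma \ref{finite} (ii) shows that the first entry $Xw_{p-1}$ of $\xi w$ vanishes. So $w_{p-1}\in W[X]=M$ as well, a contradiction.
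\end{proof}

\begin{prop}\label{plus} We have:
\begin{enumerate}
\item[{\rm (i)}] $M^+[X]=M$;
\item[{\rm (ii)}] if $w\in(M^+)^{\oplus p}$ and $\theta(w)=0$, then $w_0=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We show by induction that $M_n[X]=M$, the case $n=0$ being clear. By (\ref{recursion}), a vector $v\in M_{n+1}[X]$ is of the form $\theta(w)$ with $w\in M_n^{\oplus p}$. Lemma \ref{step} for $W=M_n$ gives $w\in M^{\oplus p}$. Hence $v\in M_1[X]=M$, by Lemma \ref{finite} (i).

(ii) By (i), Lemma \ref{step} applies to $W=M^+$ and gives $w\in M^{\oplus p}$. Now use Lemma \ref{finite} (ii).
\end{proof}

\subsection{The invariants of a subrepresentation} The results above hold for every $\cH$-submodule of $\pi^{I_1}$. We now use them both for $M$ and for $L=\pi^{I_1}$. Note that $M^+\subset L^+$ and that both spaces are stable under $F$.

\begin{proof}[Proof of Theorem \ref{closed}]
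We first claim that
\begin{equation}\label{cancel}
v\in L^+\text{ and }Fv\in M^+\quad\Longrightarrow\quad v\in M^+.
\end{equation}
Indeed, by (\ref{fixed}) we can write $Fv=\theta(w_0,\ldots,w_{p-1})$ with all $w_i\in M^+$. Then $\theta(w_0-v,w_1,\ldots,w_{p-1})=0$, and Proposition \ref{plus} (ii) for $L$ gives $v=w_0\in M^+$.

Now let $v\in\langle\wt{G}.M\rangle^{I_1}$. By Lemmas \ref{group} (iii) and \ref{stable}, $v$ is a finite sum of vectors from spaces of the form $F^{-m}u^jF^nM\subset F^{-m}M^+$. Hence $F^rv\in M^+$ for some $r\geq0$. Since $v\in L$, the vectors $F^{r-1}v,\ldots,Fv,v$ all lie in $L^+$. Applying (\ref{cancel}) to each in turn, we find that $v\in M^+$. As $Xv=0$, Proposition \ref{plus} (i) gives $v\in M$. The reverse inclusion is trivial.
\end{proof}

\subsection{From Hecke modules to representations and back} What remains is formal.

\begin{proof}[Proof of Theorem \ref{equivalence}]
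Let $M$ be any right $\cH$-module. The image of $\eta_M$ is an $\cH$-submodule of $\cT(M)^{I_1}$ that generates $\cT(M)$. So $\eta_M$ is surjective, by Theorem \ref{closed}.

For injectivity, write $M=P/Q$ with $P$ free. The map $\eta_{\cH}$ is the isomorphism (\ref{frobenius}) for $\pi=\cC$, and both functors commute with direct sums. Hence $\eta_P$ identifies $P$ with $\cT(P)^{I_1}$. By right exactness of the tensor product, $\cT(M)=\cT(P)/\langle\wt{G}.Q\rangle$. Therefore
\[
\ker(\eta_M)=\bigl(P\cap\langle\wt{G}.Q\rangle\bigr)/Q=\langle\wt{G}.Q\rangle^{I_1}/Q,
\]
which is zero by Theorem \ref{closed} for the representation $\cT(P)$.

Finally, let $\pi$ be generated by $L=\pi^{I_1}$, so that $\varepsilon_\pi$ is surjective. We have $\varepsilon_\pi\circ\eta_L=\operatorname{id}_L$, and $\eta_L$ is bijective. So $\varepsilon_\pi$ is injective on $\cT(L)^{I_1}$. Its kernel has no non-zero vector fixed by the pro-$p$ group $I_1$, and is therefore zero.
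\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be simple. By Theorem \ref{equivalence}, $\cT(M)^{I_1}=M$, so $\cT(M)\neq0$. The invariants of a non-zero subrepresentation of $\cT(M)$ form a non-zero submodule of $M$, and hence are all of $M$. Since $M$ generates $\cT(M)$, this shows that $\cT(M)$ is irreducible.

Conversely, let $\pi$ be irreducible. Then $\pi^{I_1}\neq0$. Every non-zero submodule of $\pi^{I_1}$ generates $\pi$, and so equals $\pi^{I_1}$ by Theorem \ref{closed}. Thus $\pi^{I_1}$ is simple and generates $\pi$. By Theorem \ref{equivalence}, the two assignments are inverse to each other.
\end{proof}

\begin{remark}
The field $\bQ_p$ enters the proof through the single operator $X$. The dimension count in Lemma \ref{finite} needs $I_1/K_1$ to be cyclic, and Lemma \ref{step} needs the relation $FX=X^pF$. Some such restriction is necessary: already for the trivial cover, the analogue of Theorem \ref{equivalence} fails for other local fields, see \cite{Ollivier} and \cite{Koziol}.
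\end{remark}

\begin{remark}
For the metaplectic cover and algebraically closed $k$, the simple $\cH$-modules are listed in \cite[\S 3]{Witthaus} by a computation inside $\cH$, and they are all finite dimensional. We have neither used nor reproved that list. Combined with it, Theorem \ref{main} parametrizes the irreducible genuine representations and shows that they are admissible. Admissibility thus becomes a consequence of the bijection, whereas in \cite{Witthaus} it is a step in the proof.
\end{remark}

\end{document}
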